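# Maximal Families of Rational Surface Automorphisms with Positive Entropy

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Bedford and Kim [BK1] found that rational surface automorphisms of positive entropy occur in families of arbitrarily high dimension. A rational surface carrying such an automorphism is obtained from $\mathbf P^2$ by $N\ge10$ blowups, and the families of [BK1] have fewer than $N/8$ parameters. Here we show that for every $N\ge 10$ there is a family with $N-1$ parameters. We also show that $N-1$ is the exact maximum among maps which, like theirs, preserve a meromorphic area form.

By a *pair* $(X,f)$ we mean a smooth complex projective rational surface with an automorphism of positive entropy. The rank of $\mathrm{Pic}(X)$ is always $N+1$. The pair is *minimal* if no $(-1)$-curve is periodic. A *family* of pairs $(X_t,f_t)$, $t\in B$, is a holomorphic family over a connected complex manifold. Its *number of moduli* is the generic rank of its Kodaira–Spencer map, as in [DG]. If no two members are conjugate, this number is $\dim B$.

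Write $N=2k+3+\epsilon$ with $k\ge3$ and $\epsilon\in\{0,1\}$. Given $\tau$ in the upper half plane $\mathbf H$ and $z_3,\dots,z_N\in\mathbf C$, define $z_1,z_2$ by
$$(k-1)z_1+\sum_{i=3}^{2k+3}z_i=\frac12,\qquad (k-1)z_2+\sum_{i=3+\epsilon}^{N}z_i=\frac\tau2. \tag{0.1}$$
Embed $C=\mathbf C/(\mathbf Z+\tau\mathbf Z)$ as a Weierstrass cubic, and let $X$ be the blowup of $\mathbf P^2$ at the images of $z_1,\dots,z_N$. Put $b=k^2-2k-1+\epsilon\ge3$. Let $r=2$ if $b$ is even, and $r=3$ if $b$ is odd.

**Theorem 1.** *For every $N\ge10$ there is a nonempty open set $U\subset\mathbf H\times\mathbf C^{N-2}$ over which the surfaces $X$ carry a family of automorphisms $f$ with entropy $2r\log\mu$, where $\mu$ is the larger root of $x^2-bx+1$. Each pair $(X,f)$ is minimal, and $f$ preserves a meromorphic 2-form. No two members of this $(N-1)$-dimensional family are birationally conjugate.*

We say that $f$ has *constant Jacobian* if $f^*\Omega=\delta\,\Omega$ for some $\delta\in\mathbf C^*$ and some nonzero meromorphic section $\Omega$ of $K_X^{\otimes q}$, $q\ge1$. No condition is placed on the zeros and poles of $\Omega$. The maps of [BK1] have this property. So does every automorphism of a surface with an effective pluri-anticanonical divisor, which covers the constructions of [M], [U] and [B].

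**Theorem 2.** *A family of pairs with constant Jacobian has at most $N-1$ moduli. If it has $N-1$ moduli and its members are minimal, then over a dense open subset of the base one of the following holds:*

1. *$|-K_X|$ contains a smooth elliptic curve, and the entropy is the logarithm of a quadratic integer;*
2. *$N=10$ and $|-2K_X|$ contains a smooth rational curve, so that $X$ is a Coble surface.*

We have not been able to decide whether the bound holds without the hypothesis on the Jacobian. However, maps which fail that hypothesis come close to the bound. Write $N=2m+1+\epsilon$ with $\epsilon\in\{0,1\}$, and consider the involutions
$$\sigma_1(x,y)=\left(x,\frac{P_1(x)y-P_2(x)}{P_0(x)y-P_1(x)}\right),\qquad \sigma_2(x,y)=\left(\frac{Q_1(y)x-Q_2(y)}{Q_0(y)x-Q_1(y)},\,y\right), \tag{0.2}$$
where the $P_j$ and $Q_j$ are polynomials of degree at most $m$.

**Theorem 3.** *For every $N\ge17$ there is a family of pairs without any periodic curve, of dimension $N-3$ if $N$ is odd and $N-4$ if $N$ is even, no two members of which are birationally conjugate. The maps are lifts of $\sigma_1\circ\sigma_2$. Their entropy is $\log\lambda$, where $\lambda+\lambda^{-1}=\nu^2-2$ and $\nu$ is the larger root of $x^2-(m-2)x-\epsilon$.*

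The largest earlier families of minimal pairs that we know of are the following. Coble surfaces give nine parameters when $N=10$ (see [CD]). Blanc's construction [B] starts from $\ell\ge3$ points on a cubic, and gives $\ell+1$ parameters with $N=5\ell$. One can add parameters by blowing up points on a curve of fixed points, but this destroys minimality and leaves the birational conjugacy class unchanged. Automorphisms without periodic curves were first found in [BK2]. Lesieutre [L] obtained a continuous family of them with $N=12$ by lifting several involutions to one blowup, an idea we also use.

The realization of Weyl group elements by restriction to a cubic goes back to Nagata [N], Harbourne [H] and McMullen [M]. Configurations of torsion points appear in [H] and [CD]; the point of (0.1) is that two torsion conditions suffice. The deformation theory we use was set up by Déserti and Grivaux [DG] and Grivaux [G]. The latter computed the action of $f$ on $H^1(X,T_X)$ for certain reduced anticanonical curves. The main step in Theorem 2 is an inequality, Proposition 3.4, which allows poles of any multiplicity.

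The plan is as follows. §1 collects facts about periodic curves and families, and §2 proves Theorem 1. In §3 we study the divisor of $\Omega$, and in §4 we deduce Theorem 2. §§5–6 prove Theorem 3.

## §1. Periodic curves and families

Let $(X,f)$ be a pair with entropy $\log\lambda$, and write $K=K_X$. We recall some standard facts (see [C], [K]). The numbers $\lambda^{\pm1}$ are simple eigenvalues of $f^*$, with nef eigenvectors $\theta_\pm$, and the other eigenvalues have modulus one. The class $\theta=\theta_++\theta_-$ satisfies $\theta^2>0$ and $\theta\cdot K=0$. An irreducible curve $D$ is periodic if and only if $\theta\cdot D=0$. There are finitely many such curves, and their intersection matrix is negative definite. Since $\lambda$ and $\lambda^{-1}$ are Galois conjugate, a nonperiodic curve has positive intersection with both $\theta_+$ and $\theta_-$.

If the pair is minimal, adjunction gives
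$$K\cdot D\ge0\quad\text{for every periodic curve }D. \tag{1.1}$$

By [N] and [H], $X$ is an iterated blowup of $\mathbf P^2$ and has no nonzero holomorphic vector field. We have $K^2=9-N<0$ and $h^1(T_X)=2N-8$.

Let $S_N$ be the variety of ordered $N$-tuples of possibly infinitely near points of $\mathbf P^2$. At a point representing $X$, the family of blowups over $S_N$ is complete, and the kernel of its Kodaira–Spencer map is the tangent space to the $PGL_3$-orbit ([DG, Theorem 5.1]; see also [G, §3.1]). So a family of pairs with $d$ moduli is locally induced by a map $\phi:B\to S_N$, and
$$d\le\dim Y-8 \tag{1.2}$$
whenever $\phi(B)$ lies in a $PGL_3$-invariant constructible set $Y$. Moreover, through a general point of $B$ there passes a submanifold of codimension $d$ along which the surface is constant. The map is constant there too, because $\mathrm{Aut}(X)$ is discrete.

**Lemma 1.1.** *A birational conjugacy between minimal pairs $(X,f)$ and $(X',f')$ is an isomorphism.*

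*Proof.* The map $f\times f'$ lifts to the minimal resolution $Y$ of the graph of the conjugacy. If $Y\to X$ is not an isomorphism, it contracts a $(-1)$-curve $E$, which is periodic. As the resolution is minimal, $E$ maps onto a curve $E'\subset X'$. This curve is periodic and $K_{X'}\cdot E'\le K_Y\cdot E=-1$, contrary to (1.1). The same argument applies to $Y\to X'$. $\square$

Let $\mathcal P_N$ be the manifold of $N$-tuples of distinct points of $\mathbf P^2$ whose first four points form the standard projective frame. On the blowup of such a tuple, let $e_0$ be the class of a line and $e_1,\dots,e_N$ the exceptional classes.

**Lemma 1.2.** *Suppose that the blowups over a submanifold $B\subset\mathcal P_N$ carry a family of minimal pairs. Then $B$ has a nonempty open subset in which no two members are birationally conjugate.*

*Proof.* The isometry $w=f_t^*$ does not depend on $t$. An isometry commuting with $w$ preserves the lines $\mathbf R\theta_\pm$ and their negative definite orthogonal complement. Hence $\langle w\rangle$ has finite index in its centralizer in the integral orthogonal group.

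By Lemma 1.1, a conjugacy is an isomorphism $h:X_t\to X_{t'}$. After composing with a power of $f_t$, we may assume that $h^*$ is one of finitely many isometries $g$. It therefore suffices to fix $g$ and to shrink a given open set until $h^*=g$ forces $t=t'$.

If $g$ does not occur over that open set, there is nothing to do. Otherwise, for some $t_0$, the classes $ge_0,\dots,ge_N$ present $X_{t_0}$ as the blowup of a tuple in $\mathcal P_N$. Since $(-1)$-curves are stable under deformation, the same holds for $t$ near $t_0$, with a tuple $\gamma(t)$ depending continuously on $t$. Now $h^*=g$ implies $t'=\gamma(t)$. If $\gamma(t)\equiv t$, we are done. If not, we pass to a small open set which is disjoint from its image under $\gamma$. $\square$

## §2. Construction of the maximal family

We use the notation of (0.1). Put
$$\alpha=ke_0-(k-1)e_1-\sum_{i=3}^{2k+3}e_i,\qquad \beta=ke_0-(k-1)e_2-\sum_{i=3+\epsilon}^{N}e_i,$$
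and $T=\mathbf Z\alpha+\mathbf Z\beta$. Then $T\subset K^\perp$, $\alpha^2=\beta^2=-2$ and $\alpha\cdot\beta=b$.

For a class $a$ of square $-2$, let $s_a(x)=x+(x\cdot a)a$. The Weyl group $W_N$ is generated by the permutations of $e_1,\dots,e_N$ and the reflection in $e_0-e_1-e_2-e_3$. If $i,j\ge3$ are distinct indices occurring in $\alpha$, the reflection in $e_0-e_1-e_i-e_j$ takes $\alpha$ to a class of the same shape with $k-1$ in place of $k$. Repeating this, we reach a class $e_0-e_u-e_v-e_{v'}$. Thus $s_\alpha\in W_N$, and likewise $s_\beta\in W_N$. We set
$$w=(s_\alpha s_\beta)^r.$$

**Lemma 2.1.** *The spectral radius of $w$ is $\mu^{2r}$, and $wx-x\in2T$ for every integral class $x$.*

*Proof.* The map $s_\alpha s_\beta$ is the identity on $T^\perp$. On $T$ it has determinant $1$ and trace $b^2-2$, so its eigenvalues there are $\mu^{\pm2}$.

On the classes $x+u\alpha+v\beta$, the reflection $s_\alpha$ acts by $u\mapsto x\cdot\alpha-u+bv$, and $s_\beta$ acts by $v\mapsto x\cdot\beta-v+bu$. Reduce $(u,v)$ modulo 2. If $b$ is even, both maps are translations, so the square of their product is the identity. If $b$ is odd, the linear part $L$ of their product satisfies $1+L+L^2=0$, so the cube of the product is the identity. $\square$

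Let $\rho$ be the restriction homomorphism to $\mathrm{Pic}(C)$, given by $\rho(e_0)=3[0]$ and $\rho(e_i)=[z_i]$. Call the parameters *independent* if $1,\tau,z_3,\dots,z_N$ are linearly independent over $\mathbf Q$.

**Lemma 2.2.** *We have $2T\subset\ker\rho$, with equality for independent parameters. In that case $\ker\rho$ contains no class of square $-2$.*

*Proof.* For $x=m_0e_0-\sum m_ie_i$ put $\zeta(x)=\sum_{i\ge1}m_iz_i$. Then $\rho(x)=0$ if and only if $x\cdot K=0$ and $\zeta(x)\in\mathbf Z+\tau\mathbf Z$. By (0.1), $\zeta(\alpha)=1/2$ and $\zeta(\beta)=\tau/2$, which gives the inclusion.

Suppose the parameters are independent and $\rho(x)=0$. The class $x'=(k-1)x-m_1\alpha-m_2\beta$ does not involve $e_1$ or $e_2$, and $\zeta(x')\in\mathbf Q+\tau\mathbf Q$. So $x'$ is a multiple of $e_0$, and $x'\cdot K=0$ gives $x'=0$. Hence $x=u\alpha+v\beta$ with $u,v\in\mathbf Q$. Since $\zeta(x)=(u+v\tau)/2$, both $u$ and $v$ are even integers. Finally, the square of a class in $2T$ is divisible by 4. $\square$

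**Proposition 2.3.** *In a neighborhood of any independent parameter, the $N$ points are distinct, and $X$ has an automorphism $f$ which depends holomorphically on the parameters, fixes $C$ pointwise and satisfies $f^*=w$.*

*Proof.* First take the parameters independent. The points are distinct because $\rho(e_i-e_j)\ne0$. We claim that for each $g\in W_N$ there is a blowup of $N$ distinct points, $\pi_g:X\to\mathbf P^2$, with line class $ge_0$ and exceptional classes $ge_1,\dots,ge_N$.

Suppose this holds for $g$. The strict transform of $C$ is anticanonical, so $\pi_g$ maps it isomorphically onto a cubic through the centers. If three centers were collinear, some class $g(e_0-e_i-e_j-e_l)$ would lie in $\ker\rho$, contrary to Lemma 2.2. So we may compose $\pi_g$ with the quadratic map based at the first three centers, and the result is again a blowup of distinct points. We may also reorder the centers. The claim follows by induction on the length of $g$.

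By the stability of $(-1)$-curves, $\pi_w$ exists for all nearby parameters and varies holomorphically. For all these parameters, Lemmas 2.1 and 2.2 give $\rho(we_i)=\rho(e_i)$ for $0\le i\le N$.

The case $i=0$ says that $\pi_w$ and the original blowup $\pi$ embed $C$ by the same complete linear system. So $M\circ\pi_w=\pi$ on $C$ for a unique $M\in PGL_3$. The cases $i\ge1$ say that $M\circ\pi_w$ and $\pi$ have the same centers, in the same order. Thus $f=\pi^{-1}\circ M\circ\pi_w$ is the required automorphism. $\square$

*Proof of Theorem 1.* The entropy is the logarithm of the spectral radius of $f^*$, which is given by Lemma 2.1. Let $\Omega$ be a 2-form with divisor $-C$. Then $f^*\Omega$ is a multiple of $\Omega$ with the same residue on $C$, so $f^*\Omega=\Omega$.

Since $\theta_\pm$ span $T\otimes\mathbf R$, a periodic curve is orthogonal to $T$. On the other hand,
$$\alpha+\beta=-2K+(k-3)\big((e_0-e_1)+(e_0-e_2)\big)+\epsilon(e_3+e_N),$$
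and the classes $e_0-e_i$ are nef. A $(-1)$-curve $E$ has $E\cdot(e_3+e_N)\ge-1$, so $E\cdot(\alpha+\beta)\ge1$. Hence the pair is minimal.

After a projective normalization, the centers define a holomorphic map from the parameters to $\mathcal P_N$. Its fibers are countable, because ten points lie on at most one irreducible cubic. It is therefore an embedding on some open set, and Lemma 1.2 completes the proof. $\square$

## §3. The polar divisor

In this section $(X,f)$ is a minimal pair with constant Jacobian. Put $\Delta=-\frac1q\,\mathrm{div}\,\Omega$. This is an invariant $\mathbf Q$-divisor of class $-K$, so its components are periodic.

**Lemma 3.1.** *$\Delta$ is effective.*

*Proof.* Write $\Delta=\Delta_+-\Delta_-$, where $\Delta_\pm$ are effective and have no common component. By (1.1),
$$0\le K\cdot\Delta_-=\Delta_-^2-\Delta_+\cdot\Delta_-\le\Delta_-^2.$$
Negative definiteness gives $\Delta_-=0$. $\square$

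We write $\Delta=\sum_{i=1}^\ell a_iD_i$ with $a_i>0$. The next lemma is a form of the genus bound of [DJS].

**Lemma 3.2.** *Either $\Delta$ is a reduced irreducible anticanonical curve, or every $D_i$ is a smooth rational curve.*

*Proof.* Suppose $D_1$ has positive arithmetic genus. By Riemann–Roch there is a divisor $G\in|K+D_1|$. Since $\theta\cdot G=0$, its components are periodic. The classes of periodic curves are linearly independent, so $G+\Delta=D_1$ as divisors. As $G$ is integral and $\Delta\ne0$, we get $\Delta=D_1$. $\square$

We must control the components with $a_i>1$. Put
$$R=\sum_{a_i>1}(a_i-1)D_i,\qquad \psi=\ell-K\cdot R.$$

**Lemma 3.3.** *If $R\ne0$, then $\psi>2$.*

*Proof.* Write $X=X_N\to\cdots\to X_0=\mathbf P^2$ as a sequence of blowups. Let $\Delta_j$ be the image of $\Delta$ in $X_j$. It is effective and of class $-K_{X_j}$. Define $\ell_j$, $R_j$ and $\psi_j$ from $\Delta_j$ as above.

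Let $u$ and $v$ be the multiplicities of $\Delta_j$ and $R_j$ at the next center. The exceptional curve has coefficient $u-1\ge0$ in $\Delta_{j+1}$. Therefore
$$\psi_{j+1}-\psi_j=(\ell_{j+1}-\ell_j)-v+\max(u-2,0), \tag{3.1}$$
where $\ell_{j+1}-\ell_j$ is $1$ if $u>1$, and $0$ otherwise.

If $v=0$, then (3.1) is nonnegative. If $v>0$, a component with coefficient greater than 1 passes through the center, so $v\le u-1$. Then (3.1) is at least $2-u+\max(u-2,0)\ge0$. Thus $\psi_j$ is nondecreasing.

Let $j$ be the first index with $R_j\ne0$. If $j\ge1$, the preceding blowup has $v=0$ and $u>2$, so $\psi_j>\psi_{j-1}+1=\ell_{j-1}+1\ge2$. If $j=0$, then $\psi_0=\ell_0+3\deg R_0$, which exceeds 2 when $\ell_0\ge2$. When $\ell_0=1$, the divisor $\Delta_0$ is 3 times a line or $3/2$ times a conic, and $\psi_0$ is 7 or 4. $\square$

**Proposition 3.4.** *Suppose the $D_i$ are smooth rational curves, and put $c=\sum_i(K\cdot D_i+1)$. Then $c\ge N-7$. Equality is possible only in the following cases:*

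*(a) $N=10$ and $\Delta=\frac12D_1$;*

*(b) $\Delta=D_1+D_2$ and $D_1\cdot D_2=2$.*

*Proof.* From $K\cdot\Delta=N-9$ we obtain
$$c=N-9+\psi+\sum_{a_i<1}(1-a_i)\,K\cdot D_i.$$
The terms of the last sum are nonnegative by (1.1). So $c>N-7$ if $\psi>2$. By Lemma 3.3, it remains to treat the case where all $a_i\le1$ and $\psi=\ell\le2$.

Suppose $\ell=1$ and $D_1^2=-s$. Adjunction gives $a_1=(s-2)/s$, so $s>2$. The number $N-9=(s-2)^2/s$ is an integer, which forces $s=4$. This is case (a), and $c=3=N-7$.

Suppose $\ell=2$. Then $c\ge N-7$, and equality requires $(1-a_i)K\cdot D_i=0$ for $i=1,2$. Since $K\cdot\Delta>0$, we may assume $a_1=1$. Adjunction on $D_1$ gives $a_2\,D_1\cdot D_2=2$. If $a_2<1$, then $K\cdot D_2=0$ and $D_2^2=-2$, so that $0=\Delta\cdot D_2=2/a_2-2a_2>0$. Hence $a_2=1$, which is case (b). $\square$

## §4. Counting parameters

We will show that $c$ is the number of independent conditions which the curves $D_i$ impose on deformations of $X$, unless $f$ preserves a singular holomorphic foliation. That exception is harmless (compare the rigidity results for Kummer examples in [G]).

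**Lemma 4.1.** *Up to isomorphism, only countably many minimal pairs preserve a foliation.*

*Proof.* By Cantat and Favre [CF, Théorème 3.1], such an $f$ is birationally conjugate to the map induced on $A/G$ by an affine Anosov automorphism $\hat f$ of a torus $A=\mathbf C^2/\Lambda$. Here $G$ is a finite group of automorphisms of $A$ normalized by $\hat f$.

Neither eigenline of the linear part of $\hat f$ contains a nonzero vector of $\Lambda$, since each is contracted by that linear map or by its inverse. A power of $\hat f$ commutes with $G$, so the linear parts of $G$ preserve both eigenlines. As $A/G$ is rational, one of these linear parts, $g=\mathrm{diag}(\zeta_1,\zeta_2)$, has $\zeta_1\zeta_2\ne1$.

The kernels of $g\pm1$ are spanned by lattice vectors. They are neither eigenlines nor all of $\mathbf C^2$, so $\zeta_i\ne\pm1$. Hence $\{\zeta_1,\zeta_2\}$ is disjoint from $\{\bar\zeta_1,\bar\zeta_2\}$. The integer matrix of $g$ thus determines the complex structure on $\Lambda\otimes\mathbf R$ up to finitely many choices, and there are countably many possible $A$.

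Place the origin at a fixed point of $\hat f$. Its $G$-orbit consists of periodic points of $\hat f$, which are torsion points. So there are countably many triples $(A,G,\hat f)$, and we conclude by Lemma 1.1. $\square$

**Lemma 4.2.** *In the setting of Proposition 3.4, suppose $f$ preserves no foliation. Then the kernel of the natural map*
$$H^1(X,T_X)\to\bigoplus_iH^1(D_i,\mathcal N_{D_i/X}) \tag{4.1}$$
*has dimension $2N-8-c$.*

*Proof.* The target has dimension $\sum(-D_i^2-1)=c$, so we must show that (4.1) is onto. Put $D=\sum D_i$. The map $T_X|_D\to\bigoplus\mathcal N_{D_i/X}$ of sheaves on the curve $D$ is onto outside a finite set, so it is onto on $H^1$.

The cokernel of $H^1(T_X)\to H^1(T_X|_D)$ embeds in $H^2(T_X(-D))$, which is dual to $H^0(\Omega^1_X\otimes\mathcal O(K+D))$. Since $D$ is invariant, $f$ acts linearly on this last space. An eigenvector would define an invariant foliation, so the space is zero. $\square$

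**Lemma 4.3.** *Consider a family of pairs with $d$ moduli in which each $X_t$ has a reduced irreducible anticanonical curve $C_t$. If the $C_t$ are all smooth, then $d\le N+1-[\mathbf Q(\lambda):\mathbf Q]$. If they are all nodal or all cuspidal, then $d\le N-2$.*

*Proof.* A birational morphism $X_t\to\mathbf P^2$ maps $C=C_t$ isomorphically onto a cubic. The centers lie on the successive strict transforms of this cubic, and they are determined by a sequence of smooth points $p_1,\dots,p_N\in C$. Choose a flex to identify the smooth part of $C$ with $G=\mathrm{Pic}^0(C)$. Restriction of line bundles gives $\chi\in\mathrm{Hom}(K^\perp,G)$, and the homomorphism $(p_i)\mapsto\chi$ has finite kernel. We have
$$\chi\circ f^*=\eta\circ\chi, \tag{4.2}$$
where $\eta$ is the automorphism of the algebraic group $G$ induced by $f|_C$.

If $C$ is smooth or nodal, then $\eta^{12}=1$. So $\chi$ vanishes on $((f^*)^{12}-1)K^\perp$, a fixed sublattice of rank at least $[\mathbf Q(\lambda):\mathbf Q]\ge2$. The admissible $(p_i)$ therefore form a set of dimension at most $N-[\mathbf Q(\lambda):\mathbf Q]$.

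If $C$ is cuspidal, then $G=\mathbf C$ and $\chi$ lies in an eigenspace of the transpose of $f^*$. Each eigenspace has dimension at most $N-2$, because $\lambda^{\pm1}$ are simple eigenvalues.

Smooth cubics depend on 9 parameters, and singular ones on at most 8. Now apply (1.2). $\square$

*Proof of Theorem 2.* We use induction on $N$, there being no pairs with $N\le9$. We may assume that $B$ is a ball and that the number of moduli $d$ is positive. Choose $t\in B$ with the following three properties.

- The Kodaira–Spencer map has rank $d$ at $t$.
- Every line bundle on $X_t$ has the generic value of $h^0$ in the family.
- $X_t$ is not one of the surfaces in Lemma 4.1.

These conditions exclude only a meager subset of $B$. For the third, note that each surface accounts for countably many orbits in $S_N$, and that $d>0$. By the second condition and Grauert's theorem, every curve on $X=X_t$ extends to the nearby fibers.

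Suppose first that $(X,f)$ is not minimal. After passing to an iterate, we can contract an invariant $(-1)$-curve in all nearby fibers. This gives a family $(X'_t,f'_t)$ with constant Jacobian, which has $d'\le N-2$ moduli by induction. Through a general point of $B$ passes a submanifold of codimension $d'$ along which $(X',f')$ is constant. Along it, the center of the blowup moves in the fixed point set of $f'$, which has dimension at most one. Hence $d\le d'+1\le N-1$.

Now suppose that $(X,f)$ is minimal, and apply Lemma 3.2. If $\Delta$ is a reduced irreducible curve, then so are its nearby deformations. Apply Lemma 4.3 on an open set where their type is constant. It gives $d\le N-1$, with equality only in case 1 of the theorem.

Otherwise the $D_i$ are smooth rational curves. Since they extend, the image of the Kodaira–Spencer map lies in the kernel of (4.1). By Lemma 4.2 and Proposition 3.4,
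$$d\le2N-8-c\le N-1.$$
Case (a) of Proposition 3.4 is case 2 of the theorem. It remains to exclude $d=N-1$ in case (b).

In that case the deformations of $X$ in which $D_1$ and $D_2$ persist form a subspace of the Kuranishi space. Its tangent space is the kernel of (4.1), of dimension $N-1$. If $d=N-1$, our family fills this subspace, so $f$ extends to every such small deformation.

Put $C=D_1+D_2$ and $G=\mathrm{Pic}^0(C)$. This group is $\mathbf C^*$ or $\mathbf C$, and we write it additively. Let $L$ be the lattice of classes orthogonal to $D_1$ and $D_2$. Take any $(-1)$-curve $E$. It is not periodic, and $E\cdot C=1$. Contract $E$ and blow up a nearby point of $C$ instead. The resulting restriction maps $L\to G$ are
$$\chi_s(x)=\chi_0(x)+(x\cdot E)\,s,$$
where $s$ ranges over a neighborhood of $0$ in $G$.

Each $\chi_s$ satisfies (4.2), with $\eta=\pm1$ if $G=\mathbf C^*$, and with $\eta$ an eigenvalue of $f^*$ if $G=\mathbf C$. So one value of $\eta$ occurs for uncountably many $s$. Subtracting these relations gives $(f^*x-\eta x)\cdot E=0$ for all $x\in L$, and hence for $x=\theta_\pm\in L\otimes\mathbf R$. Since $\theta_\pm\cdot E>0$, we get $\lambda=\eta=\lambda^{-1}$, a contradiction. $\square$

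## §5. Two involutions on one surface

We turn to Theorem 3. Let $m\ge8$ and $n=N-1=2m+\epsilon$. The involutions (0.2) are determined by
$$P=P_0(x)y^2-2P_1(x)y+P_2(x),\qquad Q=Q_0(y)x^2-2Q_1(y)x+Q_2(y),$$
which we regard as forms of bidegrees $(m,2)$ and $(2,m)$ on $\mathbf P^1\times\mathbf P^1$. Let $V$ be the set of tuples $(P,Q,p_1,\dots,p_n)$, with $p_i=(x_i,y_i)\in\mathbf C^2$, which satisfy the equations
$$\begin{aligned} P(p_i)=Q(p_i)&=0 &&(1\le i\le n),\\ \partial_yP(p_i)&=0 &&(1\le i\le2m),\\ \partial_xQ(p_i)&=0 &&(1+\epsilon\le i\le n),\end{aligned} \tag{5.1}$$
and the following Zariski open conditions.

- The $x_i$ are distinct, and the $y_i$ are distinct.
- No curve of bidegree $(2,2)$ contains all the $p_i$.
- $P$ and $Q$ have finitely many common zeros in $\mathbf P^1\times\mathbf P^1$.

On $V$ the discriminants factor as
$$P_1^2-P_0P_2=\kappa_1\prod_{i=1}^{2m}(x-x_i),\qquad Q_1^2-Q_0Q_2=\kappa_2\prod_{i=1+\epsilon}^{n}(y-y_i),$$
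where $\kappa_1,\kappa_2$ are regular functions. We need a point with $\kappa_1\kappa_2\ne0$, and we find it by starting from one where both functions vanish.

**Proposition 5.1.** *$V$ has an irreducible component $V_0$ of dimension $2m+6$ on which $\kappa_1\kappa_2$ does not vanish identically.*

*Proof.* The system (5.1) has $2n+4m$ equations in $6(m+1)+2n$ unknowns. So every component of $V$ has dimension at least $2m+6$.

Let $Z=V\cap\{\kappa_1=\kappa_2=0\}$. If $P_1^2=P_0P_2$, then $(P_0,P_1,P_2)=h\cdot(u^2,uv,v^2)$, where $\deg u,\deg v\le j$ and $\deg h\le m-2j$ for some $j$. Such triples depend on $(2j+2)+(m-2j+1)-1=m+2$ parameters. The same holds for $Q$. Given $P$ and $Q$, there are finitely many choices for the $p_i$. Thus $\dim Z\le2m+4$.

Next we show that $Z$ is not empty. The curves $\Gamma_1=\{y=x^4\}$ and $\Gamma_2=\{x=y^4\}$ meet in the 17 points $(0,0)$, $(\infty,\infty)$ and $(\zeta,\zeta^4)$ with $\zeta^{15}=1$. These have distinct first coordinates and distinct second coordinates. Choose $16+\epsilon$ of them, and add $m-8$ general points of each curve, for a total of $n$ points.

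Let $g(x)$ be the monic polynomial of degree $m-8$ vanishing at the added points of $\Gamma_2$. Let $h(y)$ be the one vanishing at the added points of $\Gamma_1$. Put
$$P=g(x)(y-x^4)^2,\qquad Q=h(y)(x-y^4)^2.$$
Make a Möbius change in each variable so that all the points are finite. Then (5.1) holds, and $P$ and $Q$ have no common factor. A curve of bidegree $(2,2)$ meets $\Gamma_1$ in at most 10 points, so it cannot contain all the $p_i$. We have found a point of $Z$.

Let $V_0$ be a component of $V$ through this point. If one of the $\kappa_i$ vanished identically on $V_0$, then $V_0\cap Z$ would have dimension at least $2m+5$, which is impossible. Finally, $\dim V_0\le\dim Z+2\le2m+6$. $\square$

Fix a point of $V_0$ with $\kappa_1\kappa_2\ne0$. Let $X$ be the blowup of $\mathbf P^1\times\mathbf P^1$ at $p_1,\dots,p_n$, with exceptional curves $E_i$. Let $F_1$ and $F_2$ be the classes of $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$.

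**Lemma 5.2.** *The map $\sigma_1$ lifts to an involution of $X$. It fixes the class $F_1$, and also $E_n$ when $\epsilon=1$. Further,*
$$\sigma_1^*E_i=F_1-E_i\quad(i\le2m),\qquad \sigma_1^*F_2=F_2+mF_1-\sum_{i=1}^{2m}E_i.$$
*The symmetric statements hold for $\sigma_2$, with the indices $1+\epsilon,\dots,n$, and with $E_1$ in place of $E_n$. The points $p_i$ determine $P$ and $Q$ up to scalars.*

*Proof.* On the fiber over $x$, the map $\sigma_1$ is given by the traceless matrix
$$\begin{pmatrix}P_1&-P_2\\P_0&-P_1\end{pmatrix}.$$
Its determinant has degree $2m$, with simple zeros at $x_1,\dots,x_{2m}$. So $\sigma_1$ is biregular away from these fibers, including over $x=\infty$.

At $x_i$ the matrix is nonzero and nilpotent, and by (5.1) its kernel and image both correspond to $y_i$. Near $x_i$ it equals $\mathrm{diag}(1,x-x_i)$ up to invertible holomorphic factors on each side. Thus $\sigma_1$ is the elementary transformation which blows up $p_i$ and contracts the fiber to $p_i$. It lifts to the blowup and exchanges the two components of the fiber. If $\epsilon=1$, the equation $P(p_n)=0$ says that $\sigma_1$ fixes $p_n$, so it lifts there too.

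The preimage of a general horizontal line has bidegree $(m,1)$ and passes simply through $p_1,\dots,p_{2m}$. This gives $\sigma_1^*F_2$.

An automorphism of $X$ acting trivially on $\mathrm{Pic}(X)$ descends to a pair of Möbius maps fixing all the $x_i$ and $y_i$, so it is the identity. Hence the $p_i$ determine $\sigma_1$ and $\sigma_2$. The $P_j$ have no common factor, since the discriminant is squarefree, so $\sigma_1$ determines $P$ up to a scalar. The same applies to $Q$. $\square$

## §6. Absence of periodic curves

Let $f=\sigma_1\circ\sigma_2\in\mathrm{Aut}(X)$. Let $M\subset\mathrm{Pic}(X)\otimes\mathbf Q$ be spanned by the differences $E_i-E_j$ with $1+\epsilon\le i,j\le2m$. Both involutions act as $-1$ on $M$.

**Lemma 6.1.** *The spectral radius of $f^*$ is the number $\lambda$ of Theorem 3, and every periodic class lies in $\mathbf QK\oplus M$.*

*Proof.* The quotient by $\mathbf QK\oplus M$ has basis $(F_1;F_2)$ if $\epsilon=0$, and $(F_1,E_n;F_2,E_1)$ if $\epsilon=1$. Since $K=-2F_1-2F_2+\sum E_i$, we have
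$$\sigma_1^*F_2=(m-2)F_1+\epsilon E_n-F_2-K.$$
So on the quotient the involutions have the block forms
$$\sigma_1^*=\begin{pmatrix}1&A\\0&-1\end{pmatrix},\qquad \sigma_2^*=\begin{pmatrix}-1&0\\A&1\end{pmatrix},$$
where $A=(m-2)$ if $\epsilon=0$, and $A=\begin{pmatrix}m-2&1\\1&0\end{pmatrix}$ if $\epsilon=1$.

The eigenvalues $\xi$ of their product are the solutions of $\xi+\xi^{-1}=a^2-2$, with $a$ an eigenvalue of $A$. The largest is $\lambda$, which comes from $a=\nu>2$. When $\epsilon=1$, the two eigenvalues of $A$ are Galois conjugate, because $(m-2)^2+4$ is not a square. In either case, $\xi+\xi^{-1}$ has a conjugate greater than 2, so no $\xi$ is a root of unity. Finally, $f^*$ is the identity on $\mathbf QK\oplus M$. $\square$

**Proposition 6.2.** *The automorphism $f$ has no periodic curve.*

*Proof.* Suppose otherwise, and let $D=\sum D_i$ be the sum of all the irreducible periodic curves. By Lemma 6.1, the class of $D_i$ lies in $-c_iK+M$, where $2c_i=D_i\cdot F_1=D_i\cdot F_2$ is a nonnegative integer. If $c_i=0$, then $D_i$ is one of the $E_j$, whose class is not in $M$. So $c_i\ge1/2$, and
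$$K\cdot D_i=c_i(N-9)\ge4. \tag{6.1}$$

Since $\sigma_1$ conjugates $f$ to $f^{-1}$, it preserves $D$. As it acts by $-1$ on $M$, the class of $D$ is $-sK$, where $s=D\cdot E_1$ is a positive integer. No curve of bidegree $(2,2)$ contains all the $p_i$, so $s\ge2$. By adjunction,
$$s\,K\cdot D_1=-D\cdot D_1\le-D_1^2\le K\cdot D_1+2.$$
Thus $K\cdot D_1\le2$, which contradicts (6.1). $\square$

*Proof of Theorem 3.* By Lemma 6.1 and Proposition 6.2, the smooth part of $V_0\cap\{\kappa_1\kappa_2\ne0\}$ carries a family of pairs with the stated entropy and no periodic curves. In particular, these pairs are minimal.

Contract $E_2,\dots,E_n$ and the strict transforms of the two rulings through $p_1$. This presents $X$ as the blowup of $N$ distinct points of $\mathbf P^2$. The images of the two rulings, $E_2$ and $E_3$ form a projective frame, so we obtain a holomorphic map to $\mathcal P_N$.

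The image point determines the $p_i$ up to $PGL_2\times PGL_2$, and the $p_i$ determine $P$ and $Q$ up to scalars. So the fibers have dimension at most 8. Hence some submanifold of dimension $(2m+6)-8=N-3-\epsilon$ embeds in $\mathcal P_N$. Lemma 1.2 finishes the proof. $\square$
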